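\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\eps}{\epsilon}
\newcommand{\Mt}{M^{\mathsf T}}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title{Cohomology of tiling spaces with fault lines, fiber by fiber}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frank and Sadun computed the \v Cech cohomology of a class of
substitution tiling spaces with horizontal fault lines, using a
4-dimensional approximant. We give a shorter proof that works on the
tiling space itself. The space is a mapping torus, and the cohomology of
its cross-section can be read from fibers over a Cantor set. We also show
that a direct sum in their formula for $H^2$ must be replaced by a group
extension.
\end{abstract}

\maketitle

\section{Introduction}

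A planar tiling has \emph{finite local complexity} (FLC) when it contains
only finitely many two-tile patches up to rigid motion. A substitution on
finitely many rectangles need not produce such tilings. Its tiling space
may contain \emph{fault lines}, along which one half of a tiling slides
past the other. Frank and Sadun \cite{FS} computed the cohomology of a
class of these spaces. They found that each type of fault line
contributes to $H^3$, although the tilings are 2-dimensional.

We give a short proof of their two theorems, with one necessary
correction. Their formula for $H^2$ treats a group extension as a direct
sum, and we show by example that this can give the wrong group.

\subsection{Past work}

Kenyon \cite{Ke} identified sliding along straight edges as one of the
two ways that FLC can fail for finitely many tile shapes. Frank and
Robinson \cite{FR} studied fault lines in direct product variations,
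which are made by rearranging the tiles in a product of 1-dimensional
substitutions. For a survey, see \cite{Fr}.

The proof in \cite{FS}, the only one we know of, follows the method of
Anderson and Putnam \cite{AP}. The tiling space is written as an inverse
limit of a 4-dimensional complex that records three adjacent rows. The
cohomology of this complex is found by Mayer--Vietoris, the substitution
is deformed to a direct product, and a border-forcing argument decides
which generators survive in the direct limit. The second theorem, which
allows some boundaries to be rigid, is reduced to the first by rewriting
the substitution.

We need none of these steps, and we prove both theorems at once. From
\cite{FS} we keep the picture of rows that are locked together except
across a fault. Our other tools are also familiar. Mapping tori are a
standard route to the cohomology of Cantor systems \cite{FH}. Comparing a
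space with a factor over a few exceptional orbits is the idea behind
quotient cohomology \cite{BS}. Lemma~\ref{local} is an elementary piece
of Leray's sheaf theory. The group $G$ below, with its exact sequence,
occurs in Putnam's work as $K_0$ of an orbit-breaking algebra \cite{Pu}.

\subsection{The tiling spaces}

Let $\sigma_1,\dots,\sigma_N$ be primitive 1-dimensional substitutions
with the same tiles, the same stretching factor $\lambda$, and the same
tiling space $Y$. Let $\rho$ be another primitive substitution. Our
prototiles are the rectangles $a\times b$, where $a$ is a letter of the
$\sigma_k$ and $b$ is a letter of $\rho$. The supertile
$\Sigma(a\times b)$ has one row for each letter of $\rho(b)$. Its $j$th
row is $\sigma_k(a)\times\rho(b)_j$, where $k$ depends on $b$ and $j$.

Let $X=X_\Sigma$ be the closure of the set of tilings whose finite
patches all occur in supertiles. As in \cite{FS}, two tilings are close
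if corresponding tiles near the origin are close, so $X$ is compact.
Every row of a tiling in $X$ is a tiling in $Y$. By primitivity every
tiling in $X$ contains every supertile. Hence $X$ is minimal under
translation, and $\Sigma(X)=X$.

The $x$-axis is a \emph{regular fault line} of $T\in X$ if it lies between
two rows and, for all small $\eps>0$, sliding one half of $T$ along it by
$\eps$ gives a tiling $T_\eps\in X$. We assume throughout that $X$ has
such a line. Then $Y$ is aperiodic. Otherwise the rows of a supertile,
which all start at its left edge, could be offset in only finitely many
ways.

Let $X_\rho$ be the tiling space of $\rho$. If $\rho$ is periodic then,
as in the examples of \cite{FS}, $X_\rho$ means the solenoid obtained as
the inverse limit of its circle of tilings under $\rho$. All cohomology
is integer \v Cech cohomology, and we put
\[
\mu=H^1(Y),\qquad \nu=H^1(X_\rho).
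\]

We use two standard facts about a primitive aperiodic 1-dimensional
substitution. It acts as a homeomorphism on its tiling space \cite{Mo,So}.
Also, that space is an inverse limit of finite connected graphs
\cite{AP}. So $Y$ is connected, $\mu$ is torsion-free, and $H^k(Y)=0$ for
$k\ge2$. By the K\"unneth formula, $Y\times Y$ has cohomology $\Z$,
$\mu\oplus\mu$ and $\mu\otimes\mu$ in dimensions 0, 1 and 2, and none
above.

\subsection{Outline of paper}

In section~\ref{rows} we describe the tilings that lie over a given point
of $X_\rho$. Section~\ref{simple} previews the calculation in the basic
example, and section~\ref{general} carries it out in general. Let
$S\subset X_\rho$ be the finite set that marks the fault lines, and let
$n=|S|$. Under the hypotheses of either theorem of \cite{FS}:
\begin{itemize}
\item $H^0(X)=\Z$ and $H^1(X)=\nu$.
\item $H^2(X)=\mu\otimes G$, where $G=H^1(X_\rho,S)$ is an extension of
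$\nu$ by $\Z^{n-1}$.
\item $H^3(X)=(\mu\otimes\mu)^n$, and the higher groups vanish.
\end{itemize}

Two comments about $H^2$ are needed. First, the formula assumes that the
$\sigma_k$ induce the same map on $\mu$, as they do when they differ by
translations. The statements in \cite{FS} omit this assumption, but the
proof uses it when it deforms $\Sigma$ to a direct product. We compute
all the groups without it, and only the formula for $H^2$ is affected.

Second, the theorems of \cite{FS} have $\nu\oplus\Z^{n-1}$ in place of
$G$. This is correct whenever the extension splits, in particular for
$n=1$, and it is always correct after tensoring with $\Q$. In
section~\ref{involved} we show that it is false in general. The
introduction of \cite{FS} describes $H^2$ by a direct limit, and that
description agrees with ours. Section~\ref{open} lists some open problems.

\section{Rows and fault lines}\label{rows}

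Recording the heights and vertical labels of the rows gives a continuous
surjection $\pi:X\to X_\rho$ with $\pi\Sigma=\rho\pi$. (For periodic
$\rho$ this needs an argument, which we give in section~\ref{periodic}.)

Let $\Omega\subset X_\rho$ be the Cantor set of tilings with a vertex at
the origin, and let $\Xi=\pi^{-1}(\Omega)$ be the set of tilings in which
the $x$-axis lies between two rows. Let $r_i:\Xi\to Y$ record the $i$th
row, with row $0$ just above the axis. Shifting down by one row gives
homeomorphisms of $\Omega$ and $\Xi$, both called $\tau$. Thus
$r_i\tau=r_{i+1}$, and $\tau$ is minimal on $\Omega$. For $z\in\Omega$
we call $\Xi_z=\pi^{-1}(z)$ the \emph{fiber} over $z$.

Let $S_\infty=\bigcap_m\rho^m(\Omega)$ be the set of tilings in which two
infinite-order supertiles meet at the origin. Such a tiling $z$ is
determined by the pairs of letters that meet at the origin in the tilings
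$\rho^{-m}z$, and each pair determines the one before. So $S_\infty$ is
finite, and $\rho$ permutes it. Since supertiles grow, each $\tau$-orbit
meets $S_\infty$ at most once.

\subsection{The fibers}

Call $z\in\Omega$ \emph{rigid} if on $\Xi_z$ each of $r_{-1}$ and $r_0$
determines the other. Call $z$ a \emph{fault} if the axis is a regular
fault line of some tiling in $\Xi_z$. Let $S$ be the set of faults.

\begin{lem}\label{fibers}
\textup{(a)} Every $z\notin S_\infty$ is rigid. For any rigid $z$ there is
a homeomorphism $g_z$ of $Y$ with $r_0=g_z r_{-1}$ on $\Xi_z$.

\textup{(b)} If $z$ is a fault, then $z\in S_\infty$ and
$(r_{-1},r_0)$ maps $\Xi_z$ onto $Y\times Y$.
\end{lem}

\begin{proof}
Let $F\subset Y\times Y$ be the image of $\Xi_z$ under $(r_{-1},r_0)$. It
is compact and invariant under simultaneous translation. Since $Y$ is
minimal, $F$ projects onto both factors.

(a) Suppose that $z\notin\rho^m(\Omega)$, and write $T\in\Xi_z$ as
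$\Sigma^mT'$. The axis runs through the interior of a row $y$ of $T'$.
Hence $r_{-1}T=\phi(y)$ and $r_0T=\psi(y)$, where $\phi$ and $\psi$ are
$m$-fold compositions of the $\sigma_k$ that depend only on $z$. So $z$
is rigid, with $g_z=\psi\phi^{-1}$. For any rigid $z$, the compact set $F$
is the graph of a bijection, which is therefore a homeomorphism.

(b) Say that the upper half of $T\in\Xi_z$ slides. The path
$\pi(T_\eps)$ in the Cantor set $\Omega$ is constant, so
$T_\eps\in\Xi_z$. Thus $z$ is not rigid. By (a), $z\in S_\infty$, so some
power $\Sigma^p$ preserves $\Xi_z$. It multiplies the length of a slide
by $\lambda^p$. Therefore $F$ contains sets $\{y_m\}\times I_m$, where the
$I_m$ are orbit segments whose lengths tend to infinity. By minimality
these segments become dense in $Y$, so $F\supset\{y\}\times Y$ for any
limit point $y$ of the $y_m$. Translating and taking the closure gives
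$F=Y\times Y$.
\end{proof}

From now on we make the following assumption:
\begin{equation}\tag{H}
\text{$n=|S|\ge1$, and every point of $S_\infty\setminus S$ is rigid.}
\end{equation}
Theorem~1 of \cite{FS} is the case $S=S_\infty$. Their Theorem~2 also
allows boundaries whose two sides are mutually locally derivable, and
these are rigid in our sense.

A tiling in $\Xi_z$ is determined by its rows, so Lemma~\ref{fibers}
leaves just two kinds of fiber.
\begin{itemize}
\item If the orbit of $z$ misses $S$, then each $r_i:\Xi_z\to Y$ is a
homeomorphism.
\item If $\tau^jz\in S$, then $(r_{j-1},r_j):\Xi_z\to Y\times Y$ is a
homeomorphism. Each row $i<j$ is obtained from the first coordinate by a
homeomorphism of $Y$, and each row $i\ge j$ from the second.
\end{itemize}

\subsection{Periodic vertical substitutions}\label{periodic}

This subsection can be skipped if $\rho$ is aperiodic. If $\rho$ is
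periodic, it acts on its circle of tilings as multiplication by an
integer $q\ge2$. The kernel of the projection from the solenoid $X_\rho$
to this circle is the torsion-free group $\varprojlim\Z/q^m\Z$. A sequence
$T=T_0,T_1,\dots$ in $X$ with $\Sigma T_{m+1}=T_m$ determines a point
$z\in X_\rho$, which we call a \emph{hierarchy} of $T$. We must show that
it is unique.

The pairs $(T,z)$ form a compact set. This set is minimal under
translation, being a factor of $\varprojlim(X,\Sigma)$. Suppose that one
tiling has distinct hierarchies $z$ and $z+u$. By minimality, adding $u$
takes hierarchies to hierarchies for every tiling. As $u$ has infinite
order, every $T\in\Xi$ has a hierarchy outside the finite set $S_\infty$.
The proof of Lemma~\ref{fibers}(a) then gives
$r_0T=\psi\phi^{-1}(r_{-1}T)$ for one of countably many maps
$\psi\phi^{-1}$. This is impossible, since sliding along a regular fault
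line fixes one of these rows and gives uncountably many values of the
other. So $\pi(T)=z$ is well defined, and it is continuous because its
graph is compact.

\section{A simple example}\label{simple}

The basic example of \cite{FS} uses
\begin{equation}\label{sigmas}
\sigma_1:\ a\mapsto ba,\ b\mapsto aaa,\qquad
\sigma_2:\ a\mapsto ab,\ b\mapsto aaa.
\end{equation}
These differ by a translation. Here $\lambda=(1+\sqrt{13})/2$ and
$\mu=\Z[1/\lambda]$. Two aligned rows, substituted repeatedly by
$\sigma_1$ above and $\sigma_2$ below, produce a regular fault line in the
limit \cite[\S\S2--3]{FS}. We use these facts only in examples.

Take $\rho(0)=00$, with $\sigma_1$ in the lower row and $\sigma_2$ in the
upper row. Then $\Omega$ is the group of 2-adic integers, $\tau$ adds 1,
and $S=\{0\}$. We will see that $H^{k+1}(X)$ is $H^k(\Xi)$ with each class
identified with its shifts.

Classes in $H^2(\Xi)$ live on the fibers $Y\times Y$. These lie over a
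single orbit, so $H^3(X)=\mu\otimes\mu$. Classes in $H^1(\Xi)$ come from
reading an element of $\mu$ in some row, and adjacent rows give the same
reading unless a fault separates them. So $H^2(X)$ consists of the locally
constant functions $\Omega\to\mu$, modulo $f\circ\tau-f$ for those $f$
that vanish on $S$. With only one fault, any $f$ can be made to vanish on
$S$ by subtracting a constant. Hence
$H^2(X)=\mu\otimes\nu=\mu[1/2]$. The next section justifies this outline.

\section{General direct product variations}\label{general}

For a clopen set $U\subset\Omega$ and $c\in H^k(\Xi)$, let $1_Uc$ be the
class that equals $c$ over $U$ and $0$ over its complement. We call this
\emph{cutting} $c$.

\begin{lem}\label{local}
\textup{(a)} A class in $H^k(\Xi)$ that vanishes on $\Xi_z$ vanishes over
a clopen neighborhood of $z$. A class that vanishes on every fiber is zero.

\textup{(b)} A subgroup $J\subset H^k(\Xi)$ that is closed under cutting
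and restricts onto every $H^k(\Xi_z)$ is all of $H^k(\Xi)$.
\end{lem}

\begin{proof}
By continuity of \v Cech cohomology, $H^k(\Xi_z)$ is the direct limit of
$H^k(\pi^{-1}U)$ over clopen neighborhoods $U$ of $z$. This gives the
first statement. In (b), any class $c$ therefore agrees with an element of
$J$ over a neighborhood of each point. By compactness there are a finite
clopen partition $\{U_j\}$ and classes $c_j\in J$ with
$c=\sum 1_{U_j}c_j\in J$. The same argument with all $c_j=0$ finishes (a).
\end{proof}

\begin{thm}\label{main}
Assume \textup{(H)}. Then
\[
H^0(X)=\Z,\qquad H^1(X)=\nu,\qquad H^3(X)=(\mu\otimes\mu)^n,
\]
and $H^k(X)=0$ for $k>3$. The group $H^2(X)$ is the cokernel of the map
$1-L$ in \eqref{snake} below. If the $\sigma_k$ all induce the same map
on $\mu$, then
\[
H^2(X)=\mu\otimes G,\qquad G=H^1(X_\rho,S),
\]
and there is an exact sequence
\begin{equation}\label{ext}
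0\to\Z^{n-1}\to G\to\nu\to0.
\end{equation}
\end{thm}

\begin{proof}
The space $X$ is the mapping torus of $\tau:\Xi\to\Xi$. Writing
$t=\tau^*$, the long exact sequence of the pair $(X,\Xi)$ gives
\begin{equation}\label{wang}
0\to\coker\bigl(t-1\mid H^{k-1}(\Xi)\bigr)\to H^k(X)\to
\ker\bigl(t-1\mid H^k(\Xi)\bigr)\to0.
\end{equation}
By Lemma~\ref{local}(a), $H^k(\Xi)=0$ for $k\ge3$. We compute the other
three groups in turn.

\smallskip
\emph{Dimension 0.} The fibers are connected, so $H^0(\Xi)=H^0(\Omega)$.
By the analogue of \eqref{wang} for $X_\rho$, the map $t-1$ has kernel
$\Z$ and cokernel $\nu$.

\smallskip
\emph{Dimension 2.} Let $\alpha,\beta\in\mu$. If $\tau^jz\notin S$, then
on $\Xi_z$ the class $r_{j-1}^*\alpha\cup r_j^*\beta$ is pulled back from
$H^2(Y)=0$. So this class vanishes on all but finitely many fibers. Such
products generate $H^2$ of every fiber. By Lemma~\ref{local}(b), every
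class in $H^2(\Xi)$ vanishes on all but finitely many fibers. Restriction
therefore gives a map
\[
H^2(\Xi)\to\bigoplus_{z\in\Omega}H^2(\Xi_z).
\]
It is injective by Lemma~\ref{local}(a), and surjective because we can cut
down to a single fiber. The nonzero summands are copies of
$\mu\otimes\mu$ along $n$ infinite orbits, and $t$ shifts them. Thus $t-1$
is injective, with cokernel $(\mu\otimes\mu)^n$.

\smallskip
\emph{Dimension 1.} Let $C$ be the group of locally constant functions
$\Omega\to\mu$, and let $C_S$ consist of those that vanish on $S$. For
$f\in C$, let $\langle f\rangle\in H^1(\Xi)$ be the class that equals
$r_0^*f(z)$ on each $\Xi_z$. Then $t^i\langle f\rangle$ equals
$r_i^*f(\tau^iz)$ on $\Xi_z$.

For $\alpha\in\mu$, the function $z\mapsto g_z^*\alpha$ is locally
constant on $\Omega\setminus S$. Indeed, $g_z^*\alpha=\beta$ exactly when
$r_0^*\alpha-r_{-1}^*\beta$ vanishes on $\Xi_z$, and this is an open
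condition by Lemma~\ref{local}(a). So we can define $L:C_S\to C$ by
\[
(Lf)(z)=g_{\tau z}^*\,f(\tau z),
\]
with value $0$ when $\tau z\in S$. Checking on fibers shows that
$t\langle f\rangle=\langle Lf\rangle$ for $f\in C_S$.

We claim that these are the only relations. That is, the sequence
\begin{equation}\label{pres}
0\to C_S[t,t^{-1}]\xrightarrow{\ t-L\ }C[t,t^{-1}]\to H^1(\Xi)\to0
\end{equation}
is exact, where the last map sends $\sum t^if_i$ to
$\sum t^i\langle f_i\rangle$. The last map is onto by
Lemma~\ref{local}(b). The first is injective, as we see from leading
coefficients.

For exactness in the middle, suppose that
$\sum_{i=a}^b t^i\langle f_i\rangle=0$ with $a<b$. Restrict to the fiber
over $\tau^{-b}s$, where $s\in S$. This fiber is $Y\times Y$, with row $b$
as its second coordinate and all lower rows depending only on the first.
Hence $f_b(s)=0$, and so $f_b\in C_S$. Subtracting $t^{b-1}(t-L)f_b$ now
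removes the top term. Repeating this leaves a single term
$t^a\langle f\rangle=0$, and then $f=0$ because $r_0^*$ is injective on
each fiber. This proves the claim.

Multiplication by $t-1$ is injective on the first two groups in
\eqref{pres}, with cokernels $C_S$ and $C$. By the snake lemma, the kernel
and cokernel of $t-1$ on $H^1(\Xi)$ are those of
\begin{equation}\label{snake}
1-L:C_S\to C.
\end{equation}
If $f=Lf$, then the zero set of $f$ is closed, contains $S$, and is
carried into itself by $\tau^{-1}$. By minimality $f=0$. So
\eqref{snake} is injective.

\smallskip
All the kernels in \eqref{wang} thus vanish for $k>0$, and the three
cokernels give $H^1(X)$, $H^2(X)$ and $H^3(X)$.

Finally, suppose that the $\sigma_k$ induce the same map on $\mu$. Then
$g_z^*=(\psi\phi^{-1})^*=1$ for $z\notin S_\infty$, and by local constancy
$g_z^*=1$ for all $z\notin S$. So $Lf=f\circ\tau$, and the cokernel of
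\eqref{snake} is $\mu\otimes G$, where
\[
G=C(\Omega,\Z)\big/\{f\circ\tau-f:\ f|_S=0\}.
\]
The exact sequence of the triple $(X_\rho,\Omega,S)$ identifies $G$ with
$H^1(X_\rho,S)$, and that of the pair $(X_\rho,S)$ gives \eqref{ext}.
\end{proof}

When $S=S_\infty$, the group $G$ can be computed from a matrix. Let $P$ be
the Anderson--Putnam graph of $\rho$, collared if necessary to force the
border, and let $M$ be the substitution matrix on its edges. Then
$(X_\rho,S)$ is the inverse limit of $(P,\text{vertices})$ under $\rho$.
So $G$ is the direct limit of the 1-cochains on $P$ under $\Mt$. This is
the group named in the introduction of \cite{FS}.

\section{An example where the extension matters}\label{involved}

Keep the horizontal substitutions \eqref{sigmas}, and let
\[
\rho(0)=1010101,\qquad \rho(1)=0122220,\qquad \rho(2)=1222220.
\]
Use $\sigma_1$ in the bottom row of each supertile and $\sigma_2$ in the
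other six rows.

The allowed two-letter words are $01$, $10$, $12$, $20$ and $22$. Under
$\rho$ the junction $01$ becomes $10$, and the other four become $01$. So
$\rho$ forces the border, and $S_\infty$ has two points. The graph $P$ has
two vertices, which $\rho$ interchanges. Edge $0$ runs from the first to
the second, edge $1$ runs back, and edge $2$ is a loop at the first.

Rows two, three and four of $\Sigma(a\times0)$ are aligned, and they meet
in junctions $01$ and $10$. Both junctions evolve by $\sigma_1$ above and
$\sigma_2$ below. So both points of $S_\infty$ are faults, and the
hypotheses of \cite[Theorem~1]{FS} hold with $n=2$.

On 1-cochains $\rho$ acts by
\[
\Mt=\begin{pmatrix}3&4&0\\2&1&4\\1&1&5\end{pmatrix}.
\]
The vectors $v_7=(1,1,1)$, $v_3=(2,0,-1)$ and $w=(1,0,0)$ form a basis of
$\Z^3$, with
\[
\Mt v_7=7v_7,\qquad \Mt v_3=3v_3,\qquad \Mt w=2v_7+v_3-w.
\]
Hence $G=\Z[1/7]v_7\oplus\Z[1/3]v_3\oplus\Z w$. We get $\nu$ by dividing
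by the coboundary $(1,-1,0)=4w-v_7-v_3$, so
\[
\nu=\bigl(\Z[1/7]\oplus\Z[1/3]\bigr)+\Z\,(\tfrac14,\tfrac14)\subset\Q^2.
\]
Put $D=\mu[1/7]\oplus\mu[1/3]\subset\Q(\lambda)^2$. Theorem~\ref{main}
gives $H^2(X)=D\oplus\mu$, whereas the formula of \cite{FS} gives
\[
\mu\otimes(\nu\oplus\Z)=\bigl(D+\mu\,(\tfrac14,\tfrac14)\bigr)\oplus\mu.
\]

We claim that each of these two groups $H$ satisfies
\[
D=\textstyle\bigcap_m7^mH+\bigcap_m3^mH.
\]
The inclusion $\subset$ is clear. For the converse, note that
$\lambda(\lambda-1)=3$. The elements of $\mu[1/3]$ are integral at $7$,
and those of $\mu[1/7]$ are integral at the prime $\lambda-1$. So
$\bigcap_m7^m\mu[1/3]=0$ and $\bigcap_m3^m\mu[1/7]=0$. An element of
$\bigcap_m7^mH$ therefore has second and third coordinates zero, and an
element of $\bigcap_m3^mH$ has first and third coordinates zero. If an
element of $D+\kappa(\tfrac14,\tfrac14)$ with $\kappa\in\mu$ has a zero
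coordinate, then $\kappa/4$ lies in $\mu[1/7]$ or $\mu[1/3]$. This forces
$\kappa\in4\mu$, so the element lies in $D$. The claim follows.

Thus $H/D$ is an isomorphism invariant of $H$. For $H^2(X)$ it is the
torsion-free group $\mu$. For $\mu\otimes(\nu\oplus\Z)$ it contains the
element $(\tfrac14,\tfrac14)$ of order 4. Therefore
\[
H^2(X)\not\cong\mu\otimes(\nu\oplus\Z^{n-1}).
\]

\section{Open problems}\label{open}

The last two questions below were raised in \cite{FS}.

\begin{enumerate}
\item For which $\rho$ is $G$ isomorphic to $\nu\oplus\Z^{n-1}$?
\item Can hypothesis (H) fail when $n\ge1$? There would then be a fiber
that is neither the graph of a homeomorphism nor all of $Y\times Y$.
Lemma~\ref{local} and the sequence \eqref{wang} would still apply, but we
would need the cohomology of that fiber.
\item What happens when there are both horizontal and vertical fault
lines? Our argument relies on the decomposition into rows, and does not
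reach this case.
\end{enumerate}

\end{document}
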